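# Optimal Mixtures of Hard Spheres: Relative Entropy Bounds for Simple Fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how closely a canonical distribution can be approximated, in relative entropy, by a mixture of trial distributions. The general results are (a) the exactly optimal weights for a nested family of trials, and (b) variational inequalities for mixtures in which every particle carries its own parameter. We apply them to simple fluids of $N$ particles. Averaging over a common hard-sphere diameter, with any weights, improves the Bogoliubov bound by at most $O(\log N)$. Averaging over individual displacements improves it by an amount of order $N$ for the Lennard-Jones fluid, at every temperature and density, from the same hard-sphere input. Averaging over individual radii bounds the free energy of the $r^{-n}$ fluid from both sides. At every density below close packing it lowers the error per particle, for large $n$, from at least $c/n$ to at most $C/n^2$. As a demonstration, the dilute gas is treated in closed form.

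## 1. Introduction

An intractable canonical distribution $P(q)$ is usually replaced by the member of a tractable family $p_\theta(q)$ with the largest relative entropy $\mathcal D[p_\theta|P]$. Tseng and Caticha [1] proposed to keep the whole family and use the mixture

$$\bar p(q)=\int d\theta\,w(\theta)\,p_\theta(q),\qquad w(\theta)\propto\gamma^{1/2}(\theta)\,e^{\mathcal D[p_\theta|P]},\tag{1}$$

where $\gamma$ is the determinant of the Fisher-Rao metric. Are these the best weights? How much can the best weights gain? And if they gain little, what should be mixed instead?

The weights (1) maximize a joint entropy of $q$ and $\theta$, which is not the entropy of $\bar p$. Jaakkola and Jordan [2] showed that the latter contains the mutual information between $q$ and $\theta$, so that a finite mixture gains at most the logarithm of its number of components. Lange et al. [3] approximated this information and obtained (1) with an adjustable exponent. Our first aim is to treat it with no uncontrolled approximation. In section 2.1 we find the optimal weights exactly for nested families, which include the family used in [1]. In section 2.2 we derive inequalities for mixtures with one parameter per particle.

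The second part of the paper concerns simple fluids. The standard rigorous bound built from hard-sphere data is that of Mansoori and Canfield [4] and Rasaiah and Stell [5], and it is still in use [6]. Its weakness is that it ignores the softness of the core. The refinements of Ross [7] and Mon [8], and the perturbation theories of Barker and Henderson [9] and of Andersen, Weeks and Chandler [10], account for softness accurately. However, they either need data on a soft fluid or are not bounds. Tseng and Caticha softened the core by mixing over a common diameter. This required a fitted effective particle number $N_{\rm eff}$, and they left open the construction of trials with inhomogeneous diameters.

In section 3 we prove that no weighting of a common diameter improves the variational free energy per particle. In section 4.1 we obtain a bound that is lower than that of [4, 5] by an extensive amount and uses the same input. In section 4.2 we construct trials with inhomogeneous diameters and no fitted parameter. They give a lower as well as an upper bound on the free energy of soft spheres, and their error is of higher order in the softness. To our knowledge the bounds of section 4 are new. Section 5 treats the dilute gas, and section 6 gives our conclusions and the limits of the results.

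Several ingredients are borrowed. Edwards and Sokal [11] represented Boltzmann factors as probabilities of hard constraints, using one auxiliary variable per interaction. It is also known that polydispersity [12] and random displacements [13] soften pair correlations. The mathematical tools are credited where they are used.

## 2. General formalism of optimal mixtures

Let $dq$ be a measure of total mass one on the microstates, and let $P=e^{-\beta U}/Q$ with $Q=e^{-\beta F}$. We assume $\beta U\ge-b$ for some $b\ge0$. For a trial distribution $p$ define

$$\mathcal F[p]=\int dq\,p\,(\log p+\beta U)=\beta F-\mathcal D[p|P]\ \ge\ \beta F,\tag{2}$$

where $\mathcal D[p|P]=-\int dq\,p\log(p/P)$. We call $-\mathcal D[p|P]$ the *error* of $p$.

### 2.1 Optimal weights for a nested family

Suppose that $\tau(q)$ is uniformly distributed on $[0,1]$ under $dq$. For $0<v\le1$ let $p_v$ be the uniform distribution on the set $\{\tau\le v\}$. Then

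$$\mathcal F[p_v]=-\log v+\frac{E(v)}{v},\qquad E(v)=\int_{\tau\le v}dq\,\beta U.\tag{3}$$

We assume $E(v)<\infty$ for $v<1$. Thus $E$ is continuous on $[0,1]$, with $E(0)=0$ and $E(1)$ possibly infinite. Let $\hat E$ be its convex minorant, the supremum of the affine functions below $E$. This is the classical tool of isotonic regression [14]. Let $\mathcal F_*=\inf_v\mathcal F[p_v]$ be the Bogoliubov value.

**Result 1: Optimal weights.** *Among all mixtures $\bar p=\int w(dv)\,p_v$, the error is minimized by $\bar p(q)\propto e^{-\hat E'(\tau(q))}$, and*

$$\min_w\mathcal F[\bar p]=-\log\int_0^1dv\,e^{-\hat E'(v)}.\tag{4}$$

*Moreover,*

$$\mathcal F_*-\log(1+b+\mathcal F_*)\ \le\ \min_w\mathcal F[\bar p]\ \le\ \mathcal F_*.\tag{5}$$

*Proof.* Put $\nu(dv)=w(dv)/v$ and $f(s)=\nu([s,1])$. Then $\bar p(q)=f(\tau(q))$ and $\int_0^1f=1$. Since $-bv\le\hat E\le E$, we have $\hat E(0)=0$ and $\hat E'\ge-b$. By Fubini's theorem and the Gibbs inequality,

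$$\mathcal F[\bar p]=\int_0^1 f\log f+\int E\,d\nu\ \ge\ \int_0^1 f\,(\log f+\hat E')\ \ge\ -\log\int_0^1e^{-\hat E'}.$$

The second inequality is an equality for $f\propto e^{-\hat E'}$. This $f$ is bounded and non-increasing. Extended by zero beyond $1$, it therefore comes from the weights $w(dv)=-v\,df(v)$. These weights are carried by the set $\{E=\hat E\}$, because $\hat E$ is affine on each open interval where $\hat E<E$, and $\hat E(1)=E(1)$. The first inequality is then an equality too, which proves (4).

By (3), $E(v)\ge v\max(\mathcal F_*+\log v,\,-b)$. The right side is continuous and convex, so it also lies below $\hat E$. Convexity gives $\hat E'(v)\ge\hat E(v)/v$, and $\mathcal F_*\ge-b$. Hence

$$\int_0^1e^{-\hat E'}\le\int_0^1dv\,\min\left(e^{-\mathcal F_*}/v,\ e^{b}\right)=e^{-\mathcal F_*}(1+b+\mathcal F_*).$$

The upper bound in (5) holds because each $p_v$ is itself a mixture. ∎

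### 2.2 Marginalization over local parameters

If $b$ and $\mathcal F_*$ are of order $N$, the gain allowed by (5) is logarithmic. We therefore give each particle a parameter $\theta_i$ of its own. Let $\Pr$ refer to independent $\theta_i$ with a common law $\mu$. For each pair let $C_{ij}(q)$ be a constraint that involves only $q$, $\theta_i$ and $\theta_j$.

The trial $p_\theta$ is uniform on the set of $q$ that satisfy all the constraints. If $Q_\theta$ is the measure of that set, we choose weights proportional to $Q_\theta\prod_i\mu(d\theta_i)$. The mixture is then

$$\bar p(q)=\frac{W(q)}{Q_\mu},\qquad W(q)=\Pr\Big(\bigcap_{i<j}C_{ij}(q)\Big),\qquad Q_\mu=\int dq\,W=e^{-\beta F_\mu}.\tag{6}$$

Writing $\langle\cdots\rangle$ for averages over $\bar p$, Eq. (2) becomes

$$\mathcal F[\bar p]=\beta F_\mu+\langle\beta U\rangle+\langle\log W\rangle.\tag{7}$$

The last term is never positive and has no counterpart in the Bogoliubov principle. To control it, put $\phi_{ij}=-\log\Pr(C_{ij})$ and

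$$\Phi=\sum_{i<j}\phi_{ij},\qquad\Delta=\sum_i\ \sum_{j<l;\ j,l\ne i}\min(\phi_{ij},\phi_{il}).\tag{8}$$

Both have finite averages, since $W\le e^{-\phi_{ij}}$.

**Result 2: Few-body bounds.** *Wherever $W(q)>0$,*

$$\log W\le-\Phi+\Delta.\tag{9a}$$

*If each particle belongs to at most $k$ pairs with $\phi_{ij}>0$, then*

$$\log W\le-\Phi/k.\tag{9b}$$

*If the $\theta_i$ are real and every $C_{ij}$ is preserved when they are decreased, then*

$$\log W\ge-\Phi.\tag{9c}$$

*Proof.* List the pairs by decreasing $\phi$, breaking ties arbitrarily. Keep a pair if it precedes all other pairs that share a particle with it. The kept pairs are disjoint, so their constraints are independent, and $-\log W$ is at least the sum of their $\phi$. Each discarded pair shares a particle with an earlier pair, so its $\phi$ is a term of $\Delta$. Different discarded pairs give different terms. This proves (9a).

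Finner's inequality [15] states that $\mathbb E\prod_af_a\le\prod_a(\mathbb Ef_a^k)^{1/k}$ for nonnegative functions of independent variables, provided no variable enters more than $k$ of the functions. Applied to the indicators of the constraints with $\phi_{ij}>0$, it gives (9b).

Harris's inequality [16] states that two non-increasing functions of independent real variables have nonnegative covariance. Applied repeatedly, it gives $W\ge\prod\Pr(C_{ij})$, which is (9c). ∎

Equations (4), (5), (7) and (9) make up the general part of the paper. We now apply them to fluids.

## 3. Hard-sphere approximations for simple fluids

### 3.1 The fluids considered

We place $N$ particles in a periodic cube of side $L$ and volume $V=N/\rho$, with nearest-image distances $r_{ij}$. The momenta factor out, so we take $dq=\prod_id^3r_i/V$, and $F$ is the excess free energy. We consider the Lennard-Jones and soft-sphere potentials,

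$$u(r)=4\varepsilon\left[(\sigma/r)^{12}-(\sigma/r)^6\right]\qquad\text{and}\qquad\beta u(r)=r^{-n},\quad n>6.\tag{10}$$

For soft spheres the unit of length is the distance at which $\beta u=1$. Both potentials are stable [17], meaning that $U=\sum_{i<j}u(r_{ij})\ge-{\rm const}\cdot N$. Hence $b=O(N)$. The pair function $g$ of a distribution is defined by requiring the mean of $\sum_{i<j}f(r_i-r_j)$ to be $\frac12N\rho\int d^3r\,fg$ for every even $f$.

### 3.2 A common diameter

Let $Q_d=e^{-\beta F_{hs}(d)}$ be the measure of the configurations with all $r_{ij}\ge d$. We consider only diameters with $Q_d>0$, so the packing fraction $\eta=\pi\rho d^3/6$ is at most one. Hard-sphere averages are written $\langle\cdots\rangle_d$. The bound of [4, 5] is $F\le\inf_dF_U(d)$, where

$$F_U(d)=F_{hs}(d)+\tfrac12N\rho\int d^3r\,u(r)\,g_{hs}(r|d).\tag{11}$$

The smallest distance $m(q)=\min r_{ij}$ has no atoms under $dq$, so $\tau=Q_{m(q)}$ is uniform. The hard-sphere distributions are the trials $p_v$ of section 2.1, with $v=Q_d$. Result 1 therefore gives the optimal distribution of diameters in terms of $F_{hs}$ and $\langle U\rangle_d$ alone.

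Let $d_1$ be the diameter with $\eta=1/16$. When such spheres are inserted one at a time, each fits with probability at least $1/2$, so $\beta F_{hs}(d_1)\le N\log2$. Their energy is $O(N)$, because a function that decays like $r^{-6}$ has a bounded sum over points with a fixed minimal separation. Thus $\mathcal F_*\le\beta F_U(d_1)=O(N)$, and (5) gives

$$\mathcal F[\bar p]\ \ge\ \inf_d\beta F_U(d)-O(\log N)\tag{12}$$

for every mixture over a common diameter. This covers the weights of [1] for any $N_{\rm eff}$ and those of [3] for any exponent. None of them reduces the error per particle as $N\to\infty$.

### 3.3 Two properties of hard spheres

The following estimates use no expansion in the density.

**Lemma 1: Near contacts.** *Let $\ell_i$ be the distance from the center of sphere $i$ to the nearest other center. For hard spheres of diameter $d$ and $0\le s\le d/3$,*

$${\rm Prob}(\ell_i\le d+s)\ \ge\ \frac{3\eta s}{4d}.\tag{13}$$

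*Proof.* Fix all centers except the $i$th, which is then uniform on the points at distance at least $d$ from them. Let $\lambda_j(\Omega)$ be the distance from center $j$ to the boundary of its convex Voronoi cell in direction $\Omega$, in the periodic extension of the fixed centers. The volume within distance $r$ of these centers is

$$\tfrac13\sum_j\int d\Omega\,\min\left(r^3,\lambda_j(\Omega)^3\right).$$

This is concave in $r^3$, a property that goes back to Kneser [18]. Hence $G(x)={\rm Prob}(\ell_i^3-d^3\le x)$ is concave for $x\ge0$, with $G(0)=0$.

The balls of diameter $\ell_j$ about the $N$ centers are disjoint, so $\langle\ell_i^3\rangle_d\le6/\pi\rho=d^3/\eta$. Markov's inequality gives $G(2d^3/\eta)\ge1/2$. By concavity, $G(x)\ge\eta x/4d^3$ for $x\le2d^3$. Now take $x=(d+s)^3-d^3$, which lies between $3d^2s$ and $2d^3$. ∎

Taking $s=d/n$ and using $\sum_{i<j}r_{ij}^{-n}\ge\frac12\sum_i\ell_i^{-n}$, we obtain

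$$\Big\langle\sum_{i<j}r_{ij}^{-n}\Big\rangle_d\ \ge\ \frac{\pi\rho}{16\,e\,n}\,N\,d^{3-n}.\tag{14}$$

Next let $\mu$ be a law for a radius $R\ge0$. Let $Q_\mu(M)$ be the probability that $M$ spheres, with independent uniform centers and independent radii, satisfy $R_i+R_j\le r_{ij}$ for all pairs.

**Lemma 2: Room for one more sphere.** *For each $0<\rho<\sqrt2$ there are $\delta,\epsilon,\kappa,\Lambda_0>0$ with the following property. If*

$$\mu\left([0,\tfrac12+\delta]\right)\ge\tfrac12\qquad\text{and}\qquad\int_{R>2}R^3\,d\mu\le\epsilon,\tag{15}$$

*then $Q_\mu(M+1)\ge\kappa\,Q_\mu(M)$ whenever $L\ge\Lambda_0$ and $M\le\rho V$.*

*Proof.* Choose $\rho'$ and $0<\delta\le1/4$ with $\rho<\rho'<\sqrt2\,(1+4\delta)^{-3}$. The last number is the density of the face-centered cubic lattice with nearest-neighbor distance $1+4\delta$. Choose $\Lambda_0\ge2$ so that every cube of side $\Lambda\in[\Lambda_0,2\Lambda_0]$ contains at least $\rho'\Lambda^3+1$ sites of this lattice at distance at least $4$ from its faces. Tile the box with equal cubes of such a side.

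The ratio $Q_\mu(M+1)/Q_\mu(M)$ is the probability that a new random sphere fits among $M$ spheres conditioned not to overlap. Call a cube *good* if it contains at most $\rho'\Lambda^3$ centers and meets no sphere of radius above $2$ centered outside it. Condition on the labels of the $j$ spheres centered in the cube, and on the centers and radii of all the others. These data decide whether the cube is good.

The conditional probability that the new sphere lands in the cube and fits is $A_{j+1}/(VA_j)$. Here $A_j\le\Lambda^{3j}$ is the measure, under $\prod d^3r\,d\mu$, of the admissible placements of $j$ spheres centered in the cube. In a good cube it is admissible to put $j+1$ centers within $\delta$ of distinct lattice sites, with radii at most $\frac12+\delta$. Thus $A_{j+1}\ge(2\pi\delta^3/3)^{j+1}$. Since $j$ is bounded, the conditional probability is at least $\kappa_1/V$, with $\kappa_1>0$ depending only on $\rho$.

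It remains to count the good cubes. At most a fraction $\rho/\rho'$ of the cubes contain too many centers. A sphere of radius $R>2$ meets at most $(2R/\Lambda+2)^3\le8R^3$ cubes. The probability of no overlap is non-increasing in the radii, so by Harris's inequality the conditioning does not raise the mean of $R^3\mathbf 1_{R>2}$. Large spheres therefore spoil at most $8\rho V\epsilon$ cubes on average. For small $\epsilon$ the mean number of good cubes is at least $\frac12(1-\rho/\rho')V/\Lambda^3$. Summing over the cubes proves the lemma. ∎

## 4. Mixtures with one parameter per particle

### 4.1 Marginalization over displacements

Let each particle sit off the center of its hard core by a vector $\theta_i$, uniform on a sphere of radius $a\le d/10$. The constraint $C_{ij}$ is that the core centers $r_i-\theta_i$ and $r_j-\theta_j$ be at least $d$ apart. Translating each coordinate shows that $Q_\theta=Q_d$, so $F_\mu=F_{hs}(d)$.

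The mixture describes hard spheres that have been displaced independently. With $\zeta=\theta_1-\theta_2$, its pair function and the function $\phi$ are

$$\bar g(r)=\mathbb E\,g_{hs}(r-\zeta\,|\,d),\qquad e^{-\phi(r)}=\Pr(|r-\zeta|\ge d).\tag{16}$$

Where $W>0$, all distances are at least $0.8d$, and $\phi$ vanishes beyond $1.2d$. At most $64$ disjoint balls of radius $0.4d$ fit in a ball of radius $1.6d$, so (9b) holds with $k=63$. Equation (7) gives

$$\beta F\le\mathcal F[\bar p]\le\beta F_U(d,a)\overset{\rm def}{=}\beta F_{hs}(d)+\tfrac12N\rho\int d^3r\,\bar g\,\Big(\beta u-\frac{\phi}{63}\Big).\tag{17}$$

This needs only $F_{hs}$ and $g_{hs}$, and it reduces to (11) at $a=0$. If the hard-sphere triplet function is also available, (9a) gives

$$\beta F\le\mathcal F[\bar p]\le\beta F_{hs}(d)+\tfrac12N\rho\int d^3r\,\bar g\,(\beta u-\phi)+\langle\Delta\rangle.\tag{18}$$

**Result 3: Extensive improvement.** *For the Lennard-Jones fluid at any temperature and density there is $c>0$ such that, for all large $N$,*

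$$\inf_{d,a}F_U(d,a)\ \le\ \inf_dF_U(d)-cN.\tag{19}$$

By (12), displaced spheres then also improve on every mixture over a common diameter by an amount of order $N$.

*Proof.* We show that the gain is at least linear in $a$ and that the cost in energy is at most quadratic.

If $0<|y|^2\le d^2-4a^2$, then $|y-\zeta|\ge d$ requires $y\cdot\zeta\le0$, since $|\zeta|\le2a$. Hence $\phi(y)\ge\log2$. Consider two cores with separation $x$, where $d\le|x|\le d+a/2$. The component of $\zeta$ along $x$ is the sum of two independent variables uniform on $[-a,a]$, so it is below $-a$ with probability $1/8$. In that event

$$|x+\zeta|^2\le(|x|-a)^2+3a^2\le d^2-ad+\tfrac{13}{4}a^2\le d^2-4a^2.$$

By Lemma 1 the mean number of such pairs of cores is at least $(N/2)(3\eta a/8d)$. Therefore

$$\frac{\langle\Phi\rangle}{63}\ \ge\ \frac{3\log2}{8064}\,\frac{N\eta a}{d}\ \ge\ \frac{N\eta a}{4000\,d}.$$

For the energy, let $H(r)$ be the supremum of the operator norm of the Hessian of $\beta u$ at distances at least $r-2a$. Since $\mathbb E\zeta=0$ and $\mathbb E|\zeta|^2=2a^2$, Taylor's theorem gives $\mathbb E\,\beta u(x+\zeta)\le\beta u(x)+a^2H(|x|)$. We use this for $|x|\le L/4$, where periodicity plays no role. More distant pairs contribute $O(N^2L^{-6})=O(1)$. Thus, for either potential in (10),

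$$\beta F_U(d,a)\le\beta F_U(d)-\frac{N\eta a}{4000\,d}+a^2\Big\langle\sum_{i<j}H(r_{ij})\Big\rangle_d+O(1).\tag{20}$$

To finish, it suffices to consider diameters with $F_U(d)\le F_U(d_1)=O(N)$. The potential $u-2\varepsilon(\sigma/r)^{12}$ is again of Lennard-Jones form, hence stable, and $F_{hs}\ge0$. Equation (14) with $n=12$ then forces $d\ge d_0$, for some $d_0>0$ independent of $N$. For these diameters $\eta/d\ge\pi\rho d_0^2/6$, and $H(r)\le{\rm const}\cdot r^{-8}$ when $r\ge d$. The average in (20) is therefore at most ${\rm const}\cdot N$. A sufficiently small fixed $a$ gives (19). ∎

### 4.2 Marginalization over radii

We turn to soft spheres and to inhomogeneous diameters. Let $\theta_i=R_i$ be a radius, and let $C_{ij}$ be the constraint $R_i+R_j\le r_{ij}$. Each trial is now an additive hard-sphere fluid. We ask for a law $\mu$ that reproduces the Boltzmann factor exactly,

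$$\Pr(R_1+R_2\le r)=e^{-r^{-n}},\qquad r>0.\tag{21}$$

The right side is a Fréchet distribution. Bosch and Simon [19] proved that every Fréchet distribution is self-decomposable, and hence infinitely divisible. In particular it has a convolution square root $\mu$. This root lives on $[0,\infty)$, since $\Pr(R_1<0)^2\le\Pr(R_1+R_2<0)=0$. It is unique, because its Laplace transform is the square root of that of the Fréchet law. The potential and the temperature thus fix the weights completely.

**Result 4: Two-sided bounds.** *For this $\mu$, and all $n>6$, $N\ge3$ and $\rho>0$,*

$$\beta F_\mu\ \le\ \beta F\ \le\ \mathcal F[\bar p]\ \le\ \beta F_\mu+\langle\Delta\rangle.\tag{22}$$

*In particular the error of $\bar p$ is at most $\langle\Delta\rangle$. With $z^3=\rho^3Q_\mu(N-3)/Q_\mu(N)$,*

$$\langle\Delta\rangle\ \le\ \frac{16\pi^2\,\Gamma(1-6/n)}{n(n-3)}\;z^3V.\tag{23}$$

*Proof.* Equation (21) says that $\Phi=\beta U$. By (9c), $W\ge e^{-\beta U}$, so $Q_\mu\ge Q$. The rest of (22) follows from (2), (7) and (9a).

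To bound the distribution of three particles, drop all constraints except $C_{12}$, $C_{13}$ and those among particles $4,\dots,N$. Relative to the uniform distribution, the density of $(r_1,r_2,r_3)$ is then at most

$$\frac{Q_\mu(N-3)}{Q_\mu(N)}\,\min\left(e^{-r_{12}^{-n}},\,e^{-r_{13}^{-n}}\right).$$

The sum $\Delta$ has fewer than $N^3/2$ terms, all with the same mean. Extend the integrals to all space and order the two distances, which gives a factor $2$. Then

$$\langle\Delta\rangle\le z^3V\int_0^\infty dr\,4\pi r^2e^{-r^{-n}}\int_r^\infty ds\,4\pi s^{2-n}=\frac{16\pi^2z^3V}{n-3}\int_0^\infty dr\,r^{5-n}e^{-r^{-n}}.$$

The substitution $t=r^{-n}$ shows that the last integral is $\Gamma(1-6/n)/n$. ∎

**Result 5: Order of the error.** *For every density $0<\rho<\sqrt2$ there are $c,C,n_0>0$ with the following property. If $n\ge n_0$ and $N$ is large enough, depending on $n$ and $\rho$, then the mixture $\bar p$ over individual radii and every mixture $\bar p_{\rm com}$ over a common diameter satisfy*

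$$-\frac1N\,\mathcal D[\bar p|P]\le\frac{C}{n^2},\qquad-\frac1N\,\mathcal D[\bar p_{\rm com}|P]\ge\frac cn.\tag{24}$$

The value $\sqrt2$ is the close-packing density of spheres of unit diameter. No assumption is made about the phase of the system.

*Proof.* By (21), $\Pr(R_1>\frac12+\delta)^2\le(1+2\delta)^{-n}$. Also $R_1\le R_1+R_2$, and the sum has density at most $nr^{-n-1}$. Hence $\int_{R>2}R^3d\mu\le2^{3-n}n/(n-3)$. So (15) holds for large $n$, Lemma 2 gives $z\le\rho/\kappa$, and (23) gives the first inequality.

For the second, apply Lemma 2 to spheres of a fixed diameter $d\le1$. Dropping the constraints on two particles gives $g_{hs}\le\kappa^{-2}$. Put $K=2\pi\rho/\kappa^2$. Then $\langle\beta U\rangle_{d=1}\le KN/(n-3)$.

For $d<d'\le1$, the quantity $1-Q_{d'}/Q_d$ is at most the mean number of pairs closer than $d'$, which is at most $KN(d'-d)$. Subdividing $[d,1]$ ever more finely, we get

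$$\beta F_{hs}(1)-\beta F_{hs}(d)\le KN(1-d).$$

Now take any $d$ with $F_U(d)\le F_U(1)$, and put $x=(n-3)\max(1-d,0)$. Since $F_{hs}$ is non-decreasing in $d$, these estimates give

$$\langle\beta U\rangle_d\le KN\,\frac{1+x}{n-3}.\tag{25}$$

If $d<1$ then $d^{3-n}\ge e^x$, and comparison with (14) yields $\pi\rho\,e^x\le32eK(1+x)$. So $x$ is bounded by a constant that depends only on $\rho$. For large $n$ it follows that $d\ge1/2$, that $\eta\ge\pi\rho/48$, and that $\langle\beta U\rangle_d\le C_1N/n$ with $C_1=C_1(\rho)$.

Displace these spheres as in section 4.1, with $a=\alpha d/n$ and $\alpha\le1/4$. For $r\ge d$,

$$H(r)=n(n+1)(r-2a)^{-n-2}\le3n^2d^{-2}r^{-n}.$$

Equations (17) and (20) then give

$$\beta F\le\beta F_U(d)-\frac Nn\left(\frac{\pi\rho\,\alpha}{192000}-3C_1\alpha^2\right)+O(1).$$

Fix $\alpha$ so that the bracket is a positive number $2c$, and take the infimum over $d$. By (12), $\mathcal F[\bar p_{\rm com}]-\beta F\ge2cN/n-O(\log N)$, which exceeds $cN/n$ for large $N$. ∎

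**Remark.** $F_\mu$ is the semi-grand free energy of additive hard spheres, a system for which the Percus-Yevick equation is solved analytically [20]. The same trial can be used for the Lennard-Jones fluid, with $n=12$ and unit of length $(4\beta\varepsilon)^{1/12}\sigma$. Equations (7) and (9a) then give $\beta F\le\beta F_\mu+\langle\beta U_6\rangle+\langle\Delta\rangle$, where $U_6$ is the attractive part of the energy.

## 5. Analytical demonstration: the dilute soft-sphere gas

The approximations can be compared explicitly to first order in the density. We let $N\to\infty$ first and write each free energy as $\beta F/N=B\rho+O(\rho^2)$. We use the standard expansions [17] $\beta F_{hs}/N=\frac{2\pi}3d^3\rho+O(\rho^2)$ and $g_{hs}=\mathbf 1_{r\ge d}\,[1+O(\rho)]$. The exact coefficient is

$$B_2=\frac{2\pi}3\,\Gamma(1-3/n)=\frac{2\pi}3+\frac{2\pi}n\,\gamma_E+O(n^{-2}),\tag{26}$$

where $\gamma_E=0.5772\ldots$ is Euler's constant.

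**A common diameter.** Equation (11) gives $B=\frac{2\pi}3\left[d^3+3d^{3-n}/(n-3)\right]$. By (14) and the monotonicity of $F_{hs}$, the best diameter stays in a compact subset of $(0,\infty)$ as $\rho\to0$. The minimum is at $d=1$, where $B=\frac{2\pi}3\,n/(n-3)$. By (12), mixing over $d$ cannot lower it.

**Individual displacements.** In (18), $\langle\Delta\rangle/N=O(\rho^2)$, by the three-particle estimate used for (23) and the finite range of $\phi$. Therefore

$$B=\frac{2\pi}3d^3+\frac12\int d^3r\,e^{-\phi}\,(r^{-n}-\phi).$$

Put $d=1+x/n$, $a=\alpha/n$ and $r=1+y/n$. As $n\to\infty$, $r^{-n}\to e^{-y}$ and $e^{-\phi}\to\Psi(y-x)$. Here $\Psi$ is the distribution function of the sum of two independent variables uniform on $[-\alpha,\alpha]$. This gives

$$B=\frac{2\pi}3+\frac{2\pi}n\left[x+e^{-x}\Big(\frac{\sinh\alpha}\alpha\Big)^2-2I\alpha\right]+o(1/n),\tag{27}$$

where $2I\alpha=-\int dy\,\Psi\log\Psi$, that is,

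$$I=-\int_0^1dt\left[\tfrac{t^2}2\log\tfrac{t^2}2+\big(1-\tfrac{t^2}2\big)\log\big(1-\tfrac{t^2}2\big)\right]=\frac43+\log2-\frac{4\sqrt2}3\log(1+\sqrt2).$$

Its value is $0.3645\ldots$. Choose $\alpha=3I$ and $x=2\log(\sinh\alpha/\alpha)\le\alpha^2/3$. The bracket in (27) is then at most $1-3I^2=0.6013\ldots$.

**Individual radii.** By Harris's inequality and (21), a new sphere overlaps a given one with probability at most $2B_2/V$. Hence $z\le\rho/(1-2B_2\rho)$ when $2B_2\rho<1$, and Result 4 gives

$$-\frac1N\,\mathcal D[\bar p|P]\le\frac{16\pi^2\,\Gamma(1-6/n)}{n(n-3)}\,\frac{\rho^2}{(1-2B_2\rho)^3}.\tag{28}$$

There is no error of first order in $\rho$, for any $n>6$. At $n=12$ the error per particle is at most $2.6\rho^2+O(\rho^3)$, compared with about $0.226\rho$ for a common diameter.

The leading errors per particle, at small $\rho$ and large $n$, are as follows.

| Approximation | Error in units of $2\pi\rho/n$ |
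|---|---|
| Common diameter, any weights [1, 3–5] | at least $1-\gamma_E=0.422\ldots$ |
| Individual displacements, Eq. (18) | less than $0.025$ |
| Individual radii, Eq. (22) | $0$ |

## 6. Conclusion

We have found the optimal weights for the hard-sphere family of Tseng and Caticha, and have shown that even these weights leave the error per particle unchanged. Mixing becomes effective when each particle has its own parameter. Displacements give an extensive improvement of the Mansoori-Canfield bound throughout the Lennard-Jones phase diagram. Radii remove the whole first-order softness error of the soft-sphere fluid, bound its free energy from both sides, and need no effective particle number.

The results have limits. The inequalities are rigorous when the hard-sphere input is exact; like (11), they become approximations when Percus-Yevick input is used. The constants in Results 3 and 5 are very conservative, and we have made no comparison with simulations. We therefore do not claim better numerical accuracy than the perturbation theories [9, 10] for liquid argon. Results 4 and 5 concern repulsive potentials, and attraction enters our upper bounds only through its average.

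Two questions remain open. One is whether correlated radii can do better than order $n^{-2}$. The other is how much of the gain in (18) can be secured from the pair function alone.

## References

[1] C.-Y. Tseng and A. Caticha, "Using relative entropy to find optimal approximations: an application to simple fluids," Physica A (2008); arXiv:0808.4160.

[2] T. S. Jaakkola and M. I. Jordan, "Improving the mean field approximation via the use of mixture distributions," in *Learning in Graphical Models* (Kluwer, 1998).

[3] R. D. Lange, A. S. Benjamin, R. M. Haefner and X. Pitkow, "Interpolating between sampling and variational inference with infinite stochastic mixtures," arXiv:2110.09618.

[4] G. A. Mansoori and F. B. Canfield, J. Chem. Phys. **51**, 4958 (1969).

[5] J. Rasaiah and G. Stell, Mol. Phys. **18**, 249 (1970).

[6] S. A. Khrapak and A. G. Khrapak, arXiv:2601.01659 and arXiv:2607.25908 (2026).

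[7] M. Ross, J. Chem. Phys. **71**, 1567 (1979).

[8] K. K. Mon, J. Chem. Phys. **112**, 3245 (2000).

[9] J. A. Barker and D. Henderson, J. Chem. Phys. **47**, 4714 (1967).

[10] H. C. Andersen, J. D. Weeks and D. Chandler, Phys. Rev. A **4**, 1597 (1971).

[11] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[12] M. J. Pond, J. R. Errington and T. M. Truskett, arXiv:1107.4996 (2011).

[13] A. Gabrielli, Phys. Rev. E **70**, 066131 (2004).

[14] T. Robertson, F. T. Wright and R. L. Dykstra, *Order Restricted Statistical Inference* (Wiley, 1988).

[15] H. Finner, Ann. Probab. **20**, 1893 (1992).

[16] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960); for general independent variables, J. D. Esary, F. Proschan and D. W. Walkup, Ann. Math. Statist. **38**, 1466 (1967).

[17] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969), chapters 3 and 4.

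[18] M. Kneser, Math. Nachr. **5**, 241 (1951).

[19] P. Bosch and T. Simon, "On the self-decomposability of the Fréchet distribution," arXiv:1302.3097 (2013).

[20] J. L. Lebowitz, Phys. Rev. **133**, A895 (1964).
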